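\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{\bf Fairly Allocating Many Goods to Many Agents\\ with Few Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many value queries it takes to divide $m$ indivisible goods among $n$ agents so that the result is envy-free up to one good (EF1). For arbitrary monotonic utilities, we give a deterministic algorithm that uses $O(n^4\log^2 m)$ queries. To our knowledge, no bound sublinear in $m$ was known at this level of generality, even for four agents. For three agents with monotonic utilities, we obtain the optimal bound $\Theta(\log m)$. For additive utilities, we show that $O(n^4\log m+n^5)$ queries suffice, improving on the recent bounds $O(n^8\log m)$ and $O(n^5\log^2 m)$. All three algorithms run in polynomial time.
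\end{abstract}

\section{Introduction}

When an estate or a collection is shared out, the goods usually cannot be cut, and some envy may be unavoidable. The standard remedy is to ask for \emph{envy-freeness up to one good (EF1)}: whenever one agent envies another, deleting some single good from the envied bundle should end the envy \citep{Bud11}. The envy cycle elimination algorithm of \citet{LMMS04} finds an EF1 allocation under the sole assumption that utilities are \emph{monotonic}, meaning that extra goods never hurt. However, it hands out the goods one at a time and consults the agents after each one.

\citet{OPS21} discovered that far less information can be enough. Their main theorem is that three agents with \emph{additive} utilities can be given an EF1 allocation of $m$ goods after $O(\log m)$ value queries. For three agents with monotonic utilities they obtained $O(\log^2 m)$ queries, and for $n$ agents $O(nm)$. They also proved a lower bound of $\Omega(n\log m)$ when $m\ge n^\alpha$ for a constant $\alpha>1$.

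The additive case has recently been extended to any number of agents, by \citet{LLTZ26} with $O(n^8\log m)$ queries and by \citet{DI26} with $O(n^5\log^2m)$ queries. Both papers rely on additivity to split the goods into parts that all agents value almost equally. With complementarities among the goods such parts need not exist, and for monotonic utilities the best bound we know of for $n\ge4$ has remained $O(nm)$. \citet{DI26} point to two open directions: going beyond additive utilities, and combining $O(\log m)$ queries with a running time polynomial in both $n$ and $m$. We achieve both.

\renewcommand{\arraystretch}{1.4}
\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
Setting & Previous bound & This paper \\ \hline\hline
Three agents, monotonic & $O(\log^2m)$ \citep{OPS21} & $\Theta(\log m)$ (Th.~\ref{thm:three}) \\ \hline
$n$ agents, monotonic & $O(nm)$ \citep{OPS21} & $O(n^4\log^2m)$ (Th.~\ref{thm:monotonic}) \\ \hline
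$n$ agents, additive & $O(n^8\log m)$ \citep{LLTZ26} & $O(n^4\log m+n^5)$ (Th.~\ref{thm:additive}) \\
 & $O(n^5\log^2m)$ \citep{DI26} & \\ \hline
\end{tabular}
\caption{Number of value queries sufficient for computing an EF1 allocation.}
\label{table:summary}
\end{center}
\end{table}

\subsection{Our Results}

All of our algorithms are deterministic and run in polynomial time. Table~\ref{table:summary} compares their worst-case query counts with earlier work.

Section~\ref{sec:three} concerns three agents. We remove the additivity assumption from the main theorem of \citet{OPS21} at no asymptotic cost: $O(\log m)$ queries suffice for arbitrary monotonic utilities, and the bundles can be taken to be contiguous (Theorem~\ref{thm:three}).

Section~\ref{sec:many} concerns any number of agents. Our main result is that $O(n^4\log^2m)$ queries suffice for arbitrary monotonic utilities (Theorem~\ref{thm:monotonic}). The algorithm runs a descending auction in which bundles shrink along fixed lines of goods. Running it good by good would be too expensive, so we run it on a coarse grid of positions and bisect the grid cells in which it stops. The coarse outcome can be far from the exact one. The key fact is that, unless it is already exact, at least one of the cells being bisected is the right one (Lemma~\ref{lem:compare}).

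The same fact gives $O(n^4\log m+n^5)$ queries for additive utilities (Theorem~\ref{thm:additive}), which is optimal in $m$ for every fixed $n$. For monotonic utilities and fixed $n\ge4$, our bound is a factor of $\log m$ above the lower bound, and we leave this gap open.

\subsection{Related Work}

The closest work is that of \citet{LLTZ26}. Our additive algorithm follows their plan: set aside valuable items, split the rest into $n-1$ balanced lines, and form the last bundle from suffixes of these lines. The ideas of searching relative to a distinguished line and of grouping consecutive items also appear there. Their search eliminates candidate cut vectors, and \citet{DI26} note that a direct implementation takes time $m^{O(n)}$. We replace it with the auction and its bisection rule. Their theorem has two strengths that our additive theorem lacks: it covers chores, and it needs only comparisons between bundles, a model introduced by \citet{BLLST24}. \citet{Feige25} studies the related question of communication complexity. \citet{Suk26} shows that computing an outcome of envy cycle elimination takes $\Omega(nm)$ queries for monotonic utilities, so a different approach is needed for Theorem~\ref{thm:monotonic}.

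The auction itself is classical. It is a form of deferred acceptance \citep{GS62} with adjustable terms, as in \citet{CK81} and \citet{DGS86}, and we describe it by cutoffs as in \citet{AL16}. Lemma~\ref{lem:overdemand} is a variant of standard facts about such processes, in the spirit of the blocking lemma \citep{GS85}.

Contiguous EF1 allocations always exist for monotonic utilities \citep{BCFI22,Iga23}. For the analogous problem of contiguous $\varepsilon$-envy-free cake cutting, $\operatorname{polylog}(1/\varepsilon)$ queries suffice for up to five agents \citep{DQS12,HR23,FHLT26,MS26}, but polynomially many in $1/\varepsilon$ are needed for seven \citep{MS26}. Our algorithms for $n$ agents do not insist on contiguity. Our three-agent algorithm is modeled on the moving-knife procedure of \citet{BB04}, which \citet{BN22} simulated for additive utilities using cut queries.

\section{Preliminaries}

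Let $G$ be a set of $m\ge2$ goods, and number the agents $1,\dots,n$, where $n\ge2$. Agent $i$ has a utility $u_i(S)\ge0$ for each \emph{bundle} $S\subseteq G$, with $u_i(\emptyset)=0$. Utilities are always \emph{monotonic}: $u_i(S)\le u_i(S')$ whenever $S\subseteq S'$. They are \emph{additive} if $u_i(S)=\sum_{g\in S}u_i(g)$ for all $S$, where $u_i(g)$ stands for $u_i(\{g\})$. A \emph{partial allocation} gives the agents disjoint bundles $A_1,\dots,A_n$. It is an \emph{allocation} if the bundles cover $G$.

\begin{definition}
A partial allocation is \emph{EF1} if for all $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.
\end{definition}

A \emph{value query} names an agent $i$ and a bundle $S$ and returns $u_i(S)$. In running times, arithmetic operations and comparisons on the answers have unit cost. Inequalities between vectors or matrices are entrywise, $\log$ has base two, and $\lambda=\lceil\log(m+1)\rceil$.

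We use envy cycle elimination to place small numbers of leftover goods. Once all agents' values for the current bundles are known, each further good costs $n$ queries.

\begin{lemma}[\citealp{LMMS04,OPS21}]
\label{lem:complete}
An EF1 partial allocation with $s$ unallocated goods can be turned into an EF1 allocation in polynomial time with $O(n^2+ns)$ queries.
\end{lemma}

\section{Three Agents}
\label{sec:three}

Put the goods in a row. Let $L_x$ consist of the first $x$ goods and $R_y$ of the last $y$ goods, with $L_{-1}=R_{-1}=\emptyset$. When $x+y\le m$, let $M_{x,y}$ consist of the goods in between. We let the outer bundles grow according to a majority vote. For $0\le x,y\le m$, define
\[
\sigma(x,y)=\begin{cases}
(x+1,y)&\text{if at least two agents have } u_i(R_y)\ge u_i(L_x),\\
(x,y+1)&\text{otherwise.}
\end{cases}
\]
Call $(x,y)$ \emph{open} if $x+y\le m$ and some agent $i$ has
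\begin{equation}
\label{eq:open}
u_i(M_{x,y})\ge\max\{u_i(L_{x-1}),u_i(R_{y-1})\}.
\end{equation}
The point $(0,0)$ is open, and by monotonicity every point below an open point is open. The \emph{walk} starts at $(0,0)$ and applies $\sigma$ until it reaches a point that is not open. Let $(x^*,y^*)$ be its last open point. We can locate this point without following the walk, because a test at any point, on the walk or off it, gives information about one coordinate.

\begin{lemma}
\label{lem:halve}
Suppose that $\sigma(x,y)=(x+1,y)$. Then:
\begin{enumerate}
\item If $x^*\le x$, then $y^*\le y$.
\item If $(x+1,y)$ is open, then $x^*>x$. If it is not open, then $y^*\le y$.
\end{enumerate}
When $\sigma(x,y)=(x,y+1)$, the same statements hold with the two coordinates exchanged.
\end{lemma}

\begin{proof}
For every $x'\le x$, at least two agents have $u_i(R_y)\ge u_i(L_{x'})$, so the walk never steps from $(x',y)$ to $(x',y+1)$. Hence every point of the walk with first coordinate at most $x$ has second coordinate at most $y$. This gives the first part.

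If $x^*\le x$, it follows that $\sigma(x^*,y^*)\le(x+1,y)$. Since $\sigma(x^*,y^*)$ is not open, neither is $(x+1,y)$. If $y^*>y$, then $x^*>x$ by the first part, so $(x+1,y)\le(x^*,y^*)$ is open. These two implications give the second part. The case $\sigma(x,y)=(x,y+1)$ is proved in the same way, starting from the two agents with $u_i(L_x)>u_i(R_y)$.
\end{proof}

\begin{framed}
\noindent\textbf{Algorithm~1} (three agents, monotonic utilities)

\medskip\noindent
\emph{Step~1:} Keep intervals containing $x^*$ and $y^*$, both initially $\{0,\dots,m\}$. While neither is a singleton, let $x$ and $y$ be their lower medians, test whether $\sigma(x,y)$ is open, and halve one interval using Lemma~\ref{lem:halve}.

\medskip\noindent
\emph{Step~2:} Find the remaining coordinate by binary search.

\medskip\noindent
\emph{Step~3:} Return an assignment of $L_{x^*}$, $M_{x^*,y^*}$, $R_{y^*}$ to the agents that is EF1.
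\end{framed}

\begin{theorem}
\label{thm:three}
Given three agents with monotonic utilities, Algorithm~1 returns a contiguous EF1 allocation after $O(\log m)$ queries.
\end{theorem}

\begin{proof}
We begin with the existence of the assignment in Step~3. Write $(x,y)=(x^*,y^*)$ and suppose that $\sigma(x,y)=(x+1,y)$; the other case is symmetric. Call agent $i$ a \emph{left agent} if $u_i(L_x)\ge u_i(R_{y-1})$, and a \emph{right agent} if $u_i(R_y)\ge u_i(L_x)$. Every agent is of at least one kind. There are at least two right agents, by the definition of $\sigma$. There are also at least two left agents. This is clear if $y=0$. Otherwise the walk stepped from $(x',y-1)$ to $(x',y)$ for some $x'\le x$, so two agents have $u_i(L_{x'})>u_i(R_{y-1})$.

Give $M_{x,y}$ to an agent satisfying~\eqref{eq:open}; the EF1 condition holds for her. The other two agents include a left agent and a right agent, and each is of some kind. We can therefore give $L_x$ to a left agent and $R_y$ to a right agent. Each of them values her bundle at least as much as both $L_x$ and $R_{y-1}$, which gives the EF1 condition between them. If $M_{x,y}\ne\emptyset$, then since $(x+1,y)$ is not open, each of them also prefers her bundle to $M_{x+1,y}$, which is $M_{x,y}$ with one good deleted.

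We now count queries. Computing $\sigma$, testing openness and carrying out Step~3 take $O(1)$ queries each, and Step~1 has $O(\log m)$ iterations. For Step~2, suppose that $x^*$ is known; the other case is symmetric. By Lemma~\ref{lem:halve}, $y^*>y$ holds if and only if $\sigma(x^*,y)=(x^*,y+1)$ and this point is open. So each comparison in the binary search takes $O(1)$ queries.
\end{proof}

The bound is tight by Theorem~5.5 of \citet{OPS21}.

\section{Any Number of Agents}
\label{sec:many}

We first describe the auction in abstract terms and prove two lemmas about it. We then apply it to monotonic and to additive utilities.

\subsection{Auctions on Grids}

There are $k\le n$ \emph{lines}. The \emph{levels} of line $j$ form an interval of at least two and at most $m+2$ integers, the highest being $\ell_j$. Agent $i$ has a value $v_i(j,t)$ for level $t$ of line $j$, which is nondecreasing in $t$. In our applications, the levels of a line are nested bundles. To \emph{probe} a level is to learn all agents' values for it, at a cost of $n$ queries.

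A \emph{menu} is an $n\times k$ matrix $X$ of levels, and $X_j$ denotes its $j$th column. Agent $i$ \emph{sees} line $j$ at level $X_{ij}$. She \emph{demands} the line $j$ that maximizes $v_i(j,X_{ij})$, with ties broken toward the smallest index. A line is \emph{overdemanded} if at least two agents demand it.

A \emph{grid} for line $j$ is a set of levels that includes the lowest and the highest. A \emph{cell} is the interval $[a,b]$ between consecutive grid points. It is \emph{short} if $b=a+1$ and \emph{long} otherwise. A grid determines a decreasing sequence of columns, called \emph{cutoffs}. The sequence starts at the \emph{top} cutoff $(\ell_j,\dots,\ell_j)$ and passes through the cells from highest to lowest. Within cell $[a,b]$, the entries change from $b$ to $a$ one at a time, in the order $j+1,\dots,n,1,\dots,j$.

For a cutoff $p$ other than the top, let $p^+$ be the cutoff preceding it. The \emph{cell of $p$}, written $[\lo(p),\hi(p)]$, is the cell in which the change from $p^+$ to $p$ takes place. Thus $\lo(p)$ is the smallest entry of $p$, and $\hi(p)$ is the largest entry of $p^+$. The top cutoff has no cell, and for it we put $\lo(p)=\hi(p)=\ell_j$. Any inequality involving $p^+$ includes the assertion that $p$ is not the top.

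Given a grid for each line, an \emph{auction} starts with all lines at the top. In each step it chooses an overdemanded line and \emph{lowers} it to its next cutoff. The menus that it visits are its \emph{states}. Running an auction requires only the values at the grid points, and takes at most $n$ steps per grid point. An auction is \emph{fine} if every level is a grid point. Fine auctions are needed only in the analysis.

\begin{lemma}
\label{lem:overdemand}
Let $X$ be a state of an auction.
\begin{enumerate}
\item Every line that is not at the top in $X$ is demanded by some agent at $X$.
\item Let $D$ be a nonempty set of lines, and let $M$ be any menu with $M_j\ge X_j^+$ for $j\in D$ and $M_j\le X_j$ for $j\notin D$. Then more than $|D|$ agents demand lines of $D$ at $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step decreases a single entry, say $(i,j)$. Only agent $i$ can change her demand, and only if she was demanding $j$. As $j$ was overdemanded, it is still demanded afterwards. So a line that is demanded stays demanded, and the first part follows.

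For the second part, take the last step before $X$ that lowered a line of $D$, and let $Y$ be the state just before this step. At $Y$, the line about to be lowered is overdemanded. Every other line of $D$ has been lowered already, and so is demanded. Hence more than $|D|$ agents demand lines of $D$ at $Y$. Now $Y_j\le X_j^+\le M_j$ for $j\in D$, while $Y_j\ge X_j\ge M_j$ for $j\notin D$. Since values are nondecreasing and the tie-breaking order is fixed, all of these agents demand lines of $D$ at $M$ as well.
\end{proof}

Let $P$ be a state of a fine auction, and let $Q$ be a state of an auction on arbitrary grids. We say that $Q$ \emph{hits} $P$ if, for some line $j$, the cell of $Q_j$ is long and contains the cell of $P_j$. In the absence of a hit, the two states can be compared as if they used the same grids.

\begin{lemma}
\label{lem:compare}
Suppose that $Q$ does not hit $P$, and let $(X,Y)$ be either $(P,Q)$ or $(Q,P)$.
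\begin{enumerate}
\item For each line $j$, one of the following holds: $X_j^+\le Y_j$; or $Y_j^+\le X_j$; or $X_j=Y_j$, and these cutoffs have the same cell or are both the top.
\item If $Y_j\le X_j$ for every line $j$ that is overdemanded at $Y$, then $Y\le X$. Moreover, $\lo(Y_j)\le\lo(X_j)$ and $\hi(Y_j)\le\hi(X_j)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate if either cutoff is the top. Otherwise, let $[t,t+1]$ be the cell of $P_j$ and $[a,b]$ the cell of $Q_j$. If $t+1\le a$ then $P_j^+\le Q_j$, and if $b\le t$ then $Q_j^+\le P_j$. In the remaining case $[a,b]$ contains $[t,t+1]$, and the two cells coincide because there is no hit. The two auctions pass through this cell by the same sequence of cutoffs, so one of the three alternatives holds.

For the second part, let $D=\{j: X_j^+\le Y_j\}$. By hypothesis, no line of $D$ is overdemanded at $Y$. By the first part, $Y_j\le X_j$ for $j\notin D$. If $D$ were nonempty, Lemma~\ref{lem:overdemand} with $M=Y$ would show that more than $|D|$ agents demand lines of $D$ at $Y$, a contradiction. So every line satisfies the second or third alternative of the first part, and each of these implies the stated inequalities.
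\end{proof}

To \emph{bisect} a long cell $[a,b]$ is to add $\lfloor(a+b)/2\rfloor$ to the grid and probe it. For a fixed interval $[t,t+1]$ of a fixed line, cells containing that interval can be bisected at most $\lambda$ times in total. This is how we will bound the number of hits.

\subsection{Arbitrary Monotonic Utilities}

The algorithm works in rounds. Each round extends the current bundles along $n$ disjoint lists of unallocated goods, in such a way that EF1 is preserved and one list is used up.

\begin{framed}
\noindent\textbf{Algorithm~2} ($n$ agents, monotonic utilities)

\medskip\noindent
Start with empty bundles. While the number $s$ of unallocated goods is at least $n$, perform Steps 1--3. Then finish using Lemma~\ref{lem:complete}.

\medskip\noindent
\emph{Step~1:} Let $A_j$ be the current bundle of agent $j$. Form $n$ disjoint lists of $\ell=\lfloor s/n\rfloor$ unallocated goods each. For $0\le t\le\ell$, let $S_j^t$ be $A_j$ together with the first $t$ goods of list $j$. Create $n$ lines with levels $-1,0,\dots,\ell$, where $v_i(j,t)=u_i(S_j^t)$ for $t\ge0$ and $v_i(j,-1)=-1$. Give every line the grid $\{-1,\ell\}$ and probe level $\ell$.

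\medskip\noindent
\emph{Step~2:} Run an auction on the current grids until no line is overdemanded, and let $Q$ be its final state. If some cutoffs of $Q$ have long cells, bisect all of these cells and repeat Step~2, restarting the auction from the top.

\medskip\noindent
\emph{Step~3:} Give each agent $i$ the bundle $S_j^{Q_{ij}}$, where $j$ is the line that she demands at $Q$.
\end{framed}

\begin{theorem}
\label{thm:monotonic}
Given $n$ agents with monotonic utilities, Algorithm~2 returns an EF1 allocation after $O(n^4\log^2m)$ queries, and runs in polynomial time.
\end{theorem}

\begin{proof}
Fix a round, and assume inductively that $(A_1,\dots,A_n)$ is EF1. We claim that in any auction on the lines of this round, every agent $j$ always sees line $j$ at a nonnegative level. Consider a first step that would violate this, on line $j$. Entry $j$ is the last to change within a cell, so all other agents already see line $j$ at level $-1$. Each of them sees her own line at a nonnegative level, and hence does not demand $j$. So line $j$ is not overdemanded, and the step is impossible.

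In particular, no line reaches its last cutoff, so an overdemanded line can always be lowered. The auction therefore ends, and at that point every line is demanded by exactly one agent. By the claim, the level that agent $i$ obtains is nonnegative and is worth at least $u_i(A_i)$ to her. Thus Step~3 defines a partial allocation, and every good that was allocated remains allocated.

This partial allocation is EF1. To see this, consider an agent $i$ and a bundle $S_j^t$ given to another agent. If $t=0$, the bundle is $A_j$, and the EF1 condition is inherited because the utility of agent $i$ has not decreased. If $t\ge1$, then since $Q_j$ is the top or has a short cell, agent $i$ sees line $j$ at level at least $t-1$. She therefore values her new bundle at least as much as $S_j^{t-1}$, which is $S_j^t$ with one good deleted.

Next, some line is at the top in $Q$. Otherwise Lemma~\ref{lem:overdemand}, with $D$ the set of all lines and $M_j=Q_j^+$, would produce more than $n$ agents. The whole list of that line is allocated, so the round allocates at least $\ell\ge s/(2n)$ new goods. Consequently there are $O(n\log m)$ rounds.

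It remains to bound the cost of a round. Fix a fine auction on the lines of the round, and let $P$ be its final state. Consider an execution of Step~2 in which $Q$ does not hit $P$. Neither state has an overdemanded line, so Lemma~\ref{lem:compare} gives both $Q\le P$ and $P\le Q$. By the first part of that lemma, $Q$ then has the same cells as $P$. These are all short, and the algorithm moves on to Step~3.

Hence every execution of Step~2 but the last bisects a cell containing one of the at most $n$ cells of $P$. There are at most $n\lambda$ such executions, and each makes at most $n$ probes. A round therefore costs $O(n^3\log m)$ queries. The final application of Lemma~\ref{lem:complete} costs $O(n^2)$, for a total of $O(n^4\log^2m)$. The grids have $O(n^2\log m)$ points altogether, so each auction takes polynomial time.
\end{proof}

Algorithm~2 uses only each agent's ranking of the bundles probed in the current round. Maintaining these rankings by binary insertion, we can run it with queries of the form ``is $u_i(S)\ge u_i(S')$?'' at the cost of an extra factor $O(\log n+\log\log m)$. Algorithm~1 can be run with $O(\log m)$ such queries.

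\subsection{Additive Utilities}

For additive utilities, we avoid the $O(n\log m)$ rounds by following the plan of \citet{LLTZ26}: we use only $n-1$ lines, and let the goods trimmed from them form the last bundle. We first show how to find an EF1 allocation when the lines are suitably balanced, and then how to construct such lines.

\begin{definition}
A partition of a set $R\subseteq G$ into \emph{heads} $H_1,\dots,H_{n-1}$ and \emph{tails} $T_1,\dots,T_{n-1}$ is \emph{balanced} if, writing $Z_j=H_j\cup T_j$ and $T=T_1\cup\dots\cup T_{n-1}$, we have
\begin{equation}
\label{eq:balanced}
u_i(H_j)<u_i(Z_e)\quad\text{and}\quad u_i(T)<u_i(H_1)
\end{equation}
for every agent $i$ and all indices $j,e$.
\end{definition}

Fix a balanced partition, and order each $Z_j$ with its head first. Line $j$ has levels $0,\dots,\ell_j=|Z_j|$, and $v_i(j,t)=u_i(S_j^t)$, where $S_j^t$ now denotes the first $t$ goods of $Z_j$. For a state $X$, put
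\[
C(X)=R\setminus\bigcup_j S_j^{\hi(X_j)},\qquad b_i(X)=\max_j u_i\bigl(S_j^{\lo(X_j)}\bigr).
\]
Call $X$ \emph{ripe} if $u_i(C(X))\ge b_i(X)$ for some agent $i$. By additivity, this can be decided from the values at the grid points. Decreasing the numbers $\lo(X_j)$ and $\hi(X_j)$ preserves ripeness.

The initial state is not ripe, since $u_i(Z_1)>0$ for all $i$. With $n$ agents and $n-1$ lines, some line is always overdemanded. If such a line is at its last cutoff $(0,\dots,0)$, an agent demanding it has $b_i(X)=0$, and $X$ is ripe. Hence every auction can be continued until it reaches a ripe state.

A \emph{transition} is a pair $(X,X')$ of consecutive states of an auction such that $X$ is not ripe, $X'$ is ripe, and every cutoff of both states has a short cell. In particular, no line is at the top in a transition. The next lemma uses Hall's theorem to match the lines no matter which agent takes the trimmed goods, as in the secretive-agent theorems of fair division \citep{MS19}.

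\begin{lemma}
\label{lem:transition}
For a balanced partition of $R$, the following hold.
\begin{enumerate}
\item Any transition yields an EF1 allocation of $R$, in polynomial time and without further queries.
\item If a fine auction is stopped at its first ripe state, its last two states form a transition.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $r$ be the line lowered from $X$ to $X'$. Ripeness depends only on the cells, so the cell of line $r$ changes in this step. That is, for some $s$, the cutoff $X_r=(s,\dots,s)$ has cell $[s,s+1]$ and $X'_r$ has cell $[s-1,s]$. The bundles to be assigned are $B_j=S_j^{\hi(X'_j)}$ for $1\le j\le n-1$, and $C(X')$. Give $C(X')$ to an agent $i^*$ with $u_{i^*}(C(X'))\ge b_{i^*}(X')$. As all cells are short, the EF1 condition holds for her.

Say that agent $i$ \emph{accepts} line $j$ if $u_i(B_j)\ge b_i(X)$. We claim that for every nonempty set $D$ of lines, more than $|D|$ agents accept a line of $D$. If $r\in D$, let $M=X$. If $r\notin D$, let $M_j=X_j^+$ for $j\in D$ and $M_j=X_j$ otherwise. In either case, more than $|D|$ agents demand lines of $D$ at $M$. In the first case this follows from the first part of Lemma~\ref{lem:overdemand} and the fact that $r$ is overdemanded, and in the second case from the second part of that lemma. Every entry of $M_j$ lies between $\lo(X_j)$ and $\hi(X'_j)$, so an agent accepts the line that she demands at $M$. This proves the claim.

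By Hall's theorem, the lines can be matched to the agents other than $i^*$ so that each agent accepts her line. Give each such agent $i$ the corresponding bundle $B_j$, which is worth at least $b_i(X)$ to her. For every line $e$, the set $S_e^{\lo(X_e)}$ is $B_e$ with at most one good deleted, and it is worth at most $b_i(X)$. The set $C(X)$ is $C(X')$ with one good deleted, and it is worth less than $b_i(X)$ because $X$ is not ripe. So the allocation is EF1.

For the second part, let $X$ and $X'$ be the last two states. We need only show that no line is at the top in $X$. Suppose that line $e$ is, so that it is at the top in all earlier states too. We claim that $\hi(X'_j)>|H_j|$ for every $j$. If line $j$ is at the top in $X'$, this holds because $T_j\ne\emptyset$ by~\eqref{eq:balanced}. Otherwise, just before line $j$ was last lowered, some agent $i$ demanded it while seeing all of $Z_e$. Hence
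\[
u_i\bigl(S_j^{\hi(X'_j)}\bigr)\ge u_i(Z_e)>u_i(H_j),
\]
and the claim follows. Since the auction is fine, we also get $\lo(X'_j)\ge|H_j|$. Therefore $u_i(C(X'))\le u_i(T)<u_i(H_1)\le b_i(X')$ for every agent $i$, contradicting the ripeness of $X'$.
\end{proof}

To find a transition, we guess which line is lowered in it.

\begin{framed}
\noindent\textbf{Algorithm~3} ($n$ agents, additive utilities, given a balanced partition)

\medskip\noindent
For each $r=1,\dots,n-1$, give every line $j$ the grid $\{0,\ell_j\}$, probe level $\ell_j$, and perform the following steps $n\lambda+1$ times.

\medskip\noindent
\emph{Step~1:} Run an auction on the current grids, lowering line $r$ only when no other line is overdemanded. Stop at the first ripe state $Q'$. Let $Q$ be the last state from which line $r$ was lowered, if there is one.

\medskip\noindent
\emph{Step~2:} If $(Q,Q')$ is a transition, return the allocation given by Lemma~\ref{lem:transition}. Otherwise bisect the long cells of all cutoffs in $Q$ and $Q'$.
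\end{framed}

\begin{lemma}
\label{lem:search}
Given a balanced partition of $R$, Algorithm~3 returns an EF1 allocation of $R$ after $O(n^4\log m)$ queries, and runs in polynomial time.
\end{lemma}

\begin{proof}
There are $O(n^2\lambda)$ iterations with $O(n)$ probes each, which gives both bounds. We must show that a transition is found.

By Lemma~\ref{lem:transition}, some fine auction has a transition $(P,P')$. Let $r$ be the line lowered in it. Every line is demanded at $P$, so $r$ is the only overdemanded line there. Consider the iterations for this value of $r$. The states $P$ and $P'$ have $n$ distinct cells between them. If $Q$ or $Q'$ hits $P$ or $P'$ and the algorithm does not return, a cell containing one of these is bisected. This happens at most $n\lambda$ times, so unless the algorithm has already returned, some iteration has no such hit. We show that this iteration finds a transition.

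If $P_r\le Q'_r$, the second part of Lemma~\ref{lem:compare} shows that $P$ is ripe because $Q'$ is, a contradiction. By the first part of that lemma, $(Q'_r)^+\le P_r$. So line $r$ has been lowered, the state $Q$ exists, and $Q_r=(Q'_r)^+\le P_r$. The state $Q$ is not ripe and has no overdemanded line other than $r$. The same argument, applied to $Q$ and $P'$, therefore gives $P_r=(P'_r)^+\le Q_r$.

Thus $Q_r=P_r$. Applying Lemma~\ref{lem:compare} in both directions shows that $Q=P$, with the same cells. Finally, $(Q'_r)^+=(P'_r)^+$, which rules out the first two alternatives of that lemma for $Q'_r$ and $P'_r$. These two cutoffs are therefore equal and have the same cell. So the state following $Q$ is $P'$, with the same cells. It is ripe, hence it is $Q'$, and $(Q,Q')$ is a transition.
\end{proof}

We turn to constructing a balanced partition. This is possible when the goods come in blocks of small value. The linear algebra in the next proof is standard in consensus splitting \citep{GHIMS22}.

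\begin{lemma}
\label{lem:balance}
Suppose that $R$ is partitioned into blocks whose values are known. Suppose also that every agent $i$ has $u_i(R)>0$ and values each block at most $\eta\,u_i(R)$, where $\eta=1/(12n^{11/4}(2+\ln n))$. Then a balanced partition of $R$ can be computed in polynomial time without further queries.
\end{lemma}

\begin{proof}
Scale the utilities so that $u_i(R)=1$. Put $\delta=n^{3/4}\eta$ and $\varepsilon=(2+\ln n)\delta=1/(12n^2)$.

We first show that from any union of blocks $S$ we can \emph{cut off a fraction} $\alpha\in[0,1]$, meaning a union of blocks $S'\subseteq S$ with $|u_i(S')-\alpha u_i(S)|\le\delta$ for all $i$. Give every block of $S$ the coefficient $\alpha$. While more than $n$ coefficients lie strictly between $0$ and $1$, the corresponding value vectors in $\mathbb R^n$ are linearly dependent. We can then move these coefficients, preserving every agent's weighted total, until one more reaches $0$ or $1$.

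Round the at most $n$ remaining fractional coefficients to $0$ or $1$, independently at random and preserving expectations. Let $\eta\xi_i$ be the resulting change in the total of agent $i$. Then $\xi_i$ is a sum of at most $n$ independent variables in $[-1,1]$, each with mean zero and variance at most $1/4$. Hence $\mathbb E[\xi_i^4]\le n/4+3n^2/16\le n^2$. The method of conditional expectations finds a rounding with $\sum_i\xi_i^4\le n^3$. In this rounding $|\eta\xi_i|\le\delta$ for all $i$, as required.

Now let $R_1=R$. For $j=1,\dots,n-2$, cut off a fraction $1/(n-j)$ of $R_j$ to form $Z_j$, and let $R_{j+1}=R_j\setminus Z_j$. Let $Z_{n-1}=R_{n-1}$. For a fixed agent $i$, the numbers $\mu_j=u_i(R_j)/(n-j)$ satisfy $|u_i(Z_j)-\mu_j|\le\delta$ and $|\mu_{j+1}-\mu_j|\le\delta/(n-j-1)$. Summing, we find that each $u_i(Z_j)$ is within $\varepsilon$ of $1/(n-1)$.

Finally, cut off a fraction $\beta=1/(4n)$ of each $Z_j$ to form $T_j$, and let $H_j=Z_j\setminus T_j$. Then $u_i(H_j)$ is within $2\varepsilon$ of $(1-\beta)/(n-1)$. It follows that
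\[
u_i(Z_e)-u_i(H_j)\ge\frac{\beta}{n-1}-3\varepsilon>0
\quad\text{and}\quad
u_i(T)\le\beta+n\varepsilon=\frac1{3n}<\frac1n-2\varepsilon<u_i(H_1).
\qedhere
\]
\end{proof}

To obtain small blocks, we set aside the goods that are too valuable. Doing so lowers the value of what remains and may make further goods too valuable. Much as in \citet{LLTZ26}, we end this cascade by disregarding an agent once the goods set aside are enough to satisfy her.

\begin{lemma}
\label{lem:heavy}
Let $K\ge n$ be an integer. With $O(nK\log K\cdot(\log m+n))$ queries and in time polynomial in $K$ and $m$, we can split $G$ into sets $E$ and $R$, partition $R$ into blocks of known values, and label each agent \emph{active} or \emph{satiated}, so that:
\begin{enumerate}
\item $|E|=O(nK\log K)$.
\item Each satiated agent $i$ either has $u_i(R)=0$, or values at least $n$ goods of $E$ at $u_i(R)$ or more each.
\item Each active agent $i$ has $u_i(R)>0$ and values every block at most $2u_i(R)/K$.
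\end{enumerate}
\end{lemma}

\begin{proof}
Put the goods in a row, and start with $R=G$ and $E=\emptyset$. Each agent $i$ keeps her own partition of the row into intervals, initially a single interval. We keep track of the \emph{weight} $u_i(I\cap R)$ of each of her intervals $I$. Let $w_i$ be her $n$th highest value for a good of $E$, or $0$ if $|E|<n$. She is satiated if $u_i(R)\le w_i$, and active otherwise.

As long as some active agent $i$ has an interval of weight more than $u_i(R)/K$, she \emph{operates} on it. If the interval has at least two goods, she splits it into two halves, at a cost of one query. Otherwise its good is moved from $R$ to $E$, and all $n$ agents are asked for its value.

We bound the number of operations of an agent $i$ who operates at least once. Let $R^*$ and $E^*$ be the two sets just before her last operation, and let $V=u_i(R^*)$. Let $F$ consist of her $n-1$ most valuable goods in $E^*$, or all of $E^*$ if it has fewer. She is active at that moment, so $V>0$ and every good of $E^*\setminus F$ is worth less than $V$. Writing $N$ for the final size of $E$, it follows that
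\[
V\le u_i(R\setminus F)\le(1+N)V
\]
at each of her operations. Group her operations into at most $h=1+\log(1+N)$ phases according to the value of $\lfloor\log(u_i(R\setminus F)/V)\rfloor$.

Fix a phase, and let $W$ be the value of $u_i(R\setminus F)$ at its first operation. Consider pairwise disjoint intervals that avoid $F$ and on which she operates during this phase. Each has weight more than $W/(2K)$ when she operates on it, and these weights sum to at most $W$. So there are fewer than $2K$ of them. Allowing for intervals that meet $F$, any family of pairwise disjoint intervals on which she operates has at most $n+2Kh$ members.

This bound applies to the goods that she moves to $E$. Hence $N\le n(n+2Kh)$, which gives $N=O(nK\log K)$ and $h=O(\log K)$. It also applies to the intervals that she splits at any given depth, and there are at most $\lambda$ depths. The process therefore uses $O(nK\log K\log m)$ queries for splits and $O(n^2K\log K)$ queries for the goods of $E$.

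At the end, every interval of an active agent $i$ has weight at most $u_i(R)/K$. Greedily merging her consecutive intervals gives at most $K+1$ intervals of weight at most $2u_i(R)/K$ each. Take the common refinement of these partitions over all active agents, and intersect it with $R$. This produces $O(nK)$ blocks, whose values we learn with $O(n^2K)$ more queries.
\end{proof}

\begin{theorem}
\label{thm:additive}
Given $n$ agents with additive utilities, an EF1 allocation can be computed deterministically in polynomial time with $O(n^4\log m+n^5)$ queries.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:heavy} with $K=\lceil24n^{11/4}(2+\ln n)\rceil$. Since $K\log K=O(n^3)$, this takes $O(n^4\log m+n^5)$ queries and gives $|E|=O(n^4)$.

If at least two agents are active, Lemma~\ref{lem:balance} applies to the active agents alone, because $\eta$ is decreasing in the number of agents. Lemma~\ref{lem:search} then gives an EF1 allocation of $R$ among them. If at most one agent is active, give all of $R$ to her, or to an arbitrary agent if none is active.

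Every remaining agent $i$ is satiated. Give her nothing if $u_i(R)=0$, and otherwise give her one good of $E$ worth at least $u_i(R)$ to her. These goods can be chosen to be distinct, as each such agent has at least $n$ options. These agents envy no subset of $R$. They hold at most one good each, so the EF1 condition toward them is automatic. The partial allocation is thus EF1, and Lemma~\ref{lem:complete} allocates the rest of $E$ with $O(n^5)$ queries.
\end{proof}

\section{Conclusion}

We have shown that $O(n^4\log^2m)$ queries suffice to compute an EF1 allocation for arbitrary monotonic utilities. A polylogarithmic dependence on the number of goods therefore requires neither additivity nor a small number of agents. For three agents, and for any fixed number of agents with additive utilities, our polynomial-time algorithms have the optimal dependence on $m$.

The main question that we have not resolved is whether $\operatorname{poly}(n)\cdot\log m$ queries suffice for monotonic utilities. The second logarithm in Theorem~\ref{thm:monotonic} arises because each round rearranges the unallocated goods and starts a new search. With three agents, a single pair of lines can share all the goods, and with additive utilities we can choose lines that are never used up. We know of no substitute for these devices in general, nor of a superlogarithmic lower bound. The right dependence on $n$ is also open, even for additive utilities.

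\end{document}
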